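\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rmod}{mod}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\Qgr}{Qgr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Res}{Res}
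\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mc}{\mathcal}
\newcommand{\sB}{\mc B}
\newcommand{\sC}{\mc C}
\newcommand{\sE}{\mc E}
\newcommand{\sF}{\mc F}
\newcommand{\sK}{\mc K}
\newcommand{\sL}{\mc L}
\newcommand{\sM}{\mc M}
\newcommand{\sO}{\mc O}
\newcommand{\sS}{\mc S}
\newcommand{\sT}{\mc T}
\newcommand{\sX}{\mc X}
\newcommand{\sY}{\mc Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Xe}{\sX_{\mathrm{exc}}}

\title{Resolutions of Quantum Quotient Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B=A^H$ be the invariant ring of an arbitrary semisimple Hopf action on a quantum plane or the Jordan plane. We construct an ideal of $B$ whose blow-up $\sX$ is a resolution of homological dimension two. We show that $\sX$ is derived equivalent to a reconstruction algebra, that its exceptional curves correspond to the duals of special modules, and that its derived category embeds in that of $A\# H$. For every quantum Kleinian singularity the embedding is an equivalence, and the exceptional curves intersect according to the McKay quiver. This extends the type $\mathbb A$ theorems of Crawford and Sierra to all types and beyond the Gorenstein case, and proves their conjecture on the kernel of the derived pushforward.
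\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $\kk$ of characteristic zero. Let $A$ be a noetherian Artin--Schelter (AS) regular algebra of dimension two generated in degree one, that is, one of
\[
\kk_q[u,v]=\frac{\kk\langle u,v\rangle}{\langle vu-quv\rangle},\qquad
\kk_J[u,v]=\frac{\kk\langle u,v\rangle}{\langle vu-uv-u^2\rangle}.
\]
Let $H$ be a finite-dimensional semisimple Hopf algebra acting homogeneously on $A$, and put $B=A^H$ and $\Lambda=A\#H$. If the action is inner faithful with trivial homological determinant, then $B$ is called a \emph{quantum Kleinian singularity} \cite{ckwz0,ckwz1,ckwz2}. In this paper we prove a geometric McKay correspondence for $B$ with no condition on the action.

We first recall the commutative picture. Let $G\leq\GL_2(\kk)$ be finite and let $Y$ be the minimal resolution of $\mathbb A^2/G$. If $G\leq \SL_2(\kk)$, then the exceptional curves of $Y$ correspond to the nontrivial irreducible representations of $G$ \cite{McKay}, and $Y$ is derived equivalent to $\kk[u,v]\#G$ \cite{KV}. In general there are fewer curves. Wunram \cite{Wunram} showed that they correspond to the non-free indecomposable \emph{special} Cohen--Macaulay modules. The surface $Y$ is derived equivalent to the endomorphism ring of the special modules, called the \emph{reconstruction algebra} \cite{VdB,Wemyss}, and its derived category embeds in that of $\kk[u,v]\#G$ \cite{Ishii,IU}.

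Crawford and Sierra \cite[Theorems 1.4 and 1.5]{CS} quantised this picture for the cyclic group generated by $\diag(\zeta,\zeta^{-1})$ acting on $\kk_q[u,v]$. They built a graded ring $T_q$ for which $\sX_q=\qgr T_q$ has homological dimension at most four, is proper over $B$, agrees with $\rmod B$ away from the singularity, and is derived equivalent to $\Lambda$. They suggested that the other quantum Kleinian singularities should have similar resolutions, and conjectured a set of generators for the kernel of the derived pushforward.

Our resolutions are blow-ups. For an ideal $\fa$ of $B$, let $T=\bigoplus_{d\geq0}\fa^dt^d\subseteq B[t]$ and $\sX=\qgr T$. Write $\sO$ for the image of $T$ in $\sX$, and $\phi^*$ for the left adjoint of $\phi_*=\Hom_\sX(\sO,-)$. The remaining terms below are defined in Section~\ref{PRELIM}.

\begin{theorem}\label{main1}
There is a graded ideal $\fa$ of finite codimension in $B$ such that $T$ is a noetherian domain and $\sX$ is a resolution of $\rmod B$. That is:
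\begin{enumerate}
\item $\sX$ has homological dimension exactly two;
\item for $\sF\in\sX$, the $B$-modules $R^i\phi_*\sF$ are finitely generated and vanish for $i\geq2$, and $R^1\phi_*\sF(d)=0$ for $d\gg0$; moreover $R\phi_*\sO=B$; and
\item $\phi_*$ and $\phi^*$ induce inverse equivalences between $\sX/\Xe$ and $\rmod B/\nil B$.
\end{enumerate}
\end{theorem}

The same category $\sX$ satisfies the special McKay correspondence. We state this using \emph{cospecial} modules, which in the commutative case are the duals of the special modules \cite{IW}.

\begin{theorem}\label{main2}
Up to isomorphism and shift there are finitely many indecomposable cospecial $B$-modules, say $N_0=B,N_1,\dots,N_n$. Moreover:
\begin{enumerate}
\item $\sX$ is derived equivalent to $\End_B(N_0\oplus\dots\oplus N_n)$;
\item there is a fully faithful triangle functor $D^b(\sX)\to D^b(\rmod\Lambda)$; and
\item $\sX$ has exactly $n$ exceptional curves. They are represented by objects $L_1,\dots,L_n$ which correspond under \textup{(1)} to the simple modules at $N_1,\dots,N_n$. These objects generate the kernel of $R\phi_*$ on $D^b(\sX)$ as a triangulated category.
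\end{enumerate}
\end{theorem}

Let $W_0=\kk,W_1,W_2,\dots$ be the simple $H$-modules, and write $A_1\otimes W_j\cong\bigoplus_iW_i^{m_{ij}}$. As in \cite{CS}, we use the intersection product $\sF\cdot\mc G=\sum_i(-1)^{i+1}\dim\Ext^i_\sX(\sF,\mc G)$.

\begin{theorem}\label{main3}
Let $B$ be any quantum Kleinian singularity. Then:
\begin{enumerate}
\item $D^b(\sX)\simeq D^b(\rmod\Lambda)$;
\item $\phi$ is weakly crepant, that is, $L\phi^*$ is also right adjoint to $R\phi_*$ on $\Perf B$; and
\item the exceptional curves correspond bijectively to the nontrivial simple $H$-modules, and
\[L_i\cdot L_j=m_{ij}-2\delta_{ij}.\]
\end{enumerate}
\end{theorem}

In the setting of \cite{CS} we may take $\sX=\sX_q$, so Theorem~\ref{main2}(3) proves the conjecture made there; see Corollary~\ref{cor:CS}. We do not address the question of strong crepancy raised in that paper.

The proofs rest on a structure theorem for $B$. Either $B$ is a Zhang twist of a commutative quotient singularity, or it belongs to one explicit family of quaternion orders. The idea of viewing quantum subgroups of $\GL_2$ through graded twisting is due to Bichon, Neshveyev and Yamashita \cite{BNY}; the relevant universal Hopf algebras are studied in \cite{WW}. Actions of small groups on $A$ were classified by Crawford \cite{Crawford}. Our tilting arguments adapt those of Van den Bergh \cite{VdB} and Iyama and Wemyss \cite{IW}.

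The closest work on orders is that of D.~Chan \cite{Chan}, who described minimal resolutions of complete local canonical orders as noncommutative cyclic covers. He proved a derived McKay correspondence for all ramification types except $DL_n$. Our resolutions of the quaternion orders are also double covers of this kind. Theorem~\ref{main3} includes the McKay quivers of types $\mathbb L_1$ and $\mathbb{DL}_n$, although we do not compare our resolutions with his.

\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{PRELIM} fixes definitions, and Section~\ref{SING} proves the structure theorem. In Section~\ref{ORDER} we resolve the untwisted singularity by a sheaf of orders, and in Section~\ref{TILT} we find a tilting bundle for it. Section~\ref{CAT} twists this construction and proves Theorem~\ref{main1}. Sections~\ref{DERIVED} and~\ref{INT} prove Theorems~\ref{main2} and~\ref{main3}.

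\section{Preliminaries}\label{PRELIM}

\subsection{Conventions and definitions}
Modules are right modules unless we say otherwise, and $\rmod R$ denotes the finitely generated ones. For a noetherian $\mathbb N$-graded ring $R$, the category $\Qgr R$ is the quotient of the graded modules by the $R_{\geq1}$-torsion modules. We write $\pi$ for the quotient functor and $\qgr R$ for the noetherian objects. For finitely generated $M$ we have \cite[Proposition 7.2]{AZ}
\begin{equation}\label{eq:lim}
\Ext^i_{\Qgr R}(\pi M,\pi M')=\varinjlim_d\Ext^i_{\operatorname{Gr}R}(M_{\geq d},M').
\end{equation}
We write $\thick\sT$ for the thick subcategory generated by an object $\sT$. If $\sT\in\qgr R$ has no higher self-extensions, then $\RHom(\sT,-)$ is an equivalence $\thick\sT\simeq\Perf\End(\sT)$.

\begin{defn}
A finitely generated graded $B$-module $M$ is \emph{maximal Cohen--Macaulay} (MCM) if $\Ext^i_B(\kk,M)=0$ for $i\leq1$. A graded module is \emph{cospecial} if it is a direct summand of the kernel of a surjection from a finitely generated graded free module onto an MCM module.
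\end{defn}

\begin{defn}
Let $\nil B\subseteq\rmod B$ consist of the modules killed by a power of $B_{\geq1}$. Grade $T$ by degree in $t$. Let $\Xe\subseteq\sX$ consist of the objects $\pi M$ with $M$ killed by a power of $B_{\geq1}$, and let $\sX_0\subseteq\Xe$ consist of those for which $\dim M_d$ is bounded. An \emph{exceptional curve} is an isomorphism class of simple objects of $\Xe/\sX_0$.
\end{defn}

\subsection{Twists and filtrations}
Let $R$ be a $\ZZ$-graded algebra with a graded automorphism $\tau$. The \emph{twist} $R^\tau$ is the space $R$ with product $r*r'=r\tau^j(r')$ for $r\in R_j$. The same formula turns a graded module $M$ into an $R^\tau$-module $M^\tau$. This is an equivalence of graded module categories, and twisting preserves the properties of being noetherian and of being a domain \cite{Zhang}. If $\langle j\rangle$ denotes the shift, then $M^\tau\langle j\rangle=(M_{\tau^j}\langle j\rangle)^\tau$, where $M_{\tau^j}$ is the pullback of $M$ along $\tau^j$. In particular, over a connected graded algebra twisting preserves free, MCM and cospecial modules.

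Suppose now that $R$ is noetherian with two gradings preserved by $\tau$: a \emph{projective} $\mathbb N$-grading, used to form $\Qgr$, and an \emph{internal} $\ZZ$-grading, used to twist. Let $M,M'$ be bigraded with $M$ finitely generated. The groups \eqref{eq:lim} are then internally graded, and the formula for the shift gives
\begin{equation}\label{eq:twist1}
\Ext^i(\pi M^\tau,\pi M'^\tau)_j\cong\Ext^i(\pi M,\pi M'_{\tau^j})_j.
\end{equation}
Twisting preserves torsion modules, so it commutes with the derived functors of saturation. Hence
\begin{equation}\label{eq:twist2}
\Ext^i(\pi R^\tau,\pi M'^\tau)\cong\Ext^i(\pi R,\pi M')^\tau
\end{equation}
as modules over the part of $R^\tau$ of projective degree zero.

Finally, let $\Gamma$ be a noetherian $\ZZ$-graded algebra which is bounded below, filtered by the subspaces $\Gamma_{\leq j}$. If a module $M$ has an exhaustive filtration which is bounded below, with $\gr M$ finitely generated, then a graded projective resolution of $\gr M$ lifts to a projective resolution of $M$. Thus
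\begin{equation}\label{eq:filt}
\pd_\Gamma M\leq\pd_\Gamma\gr M.
\end{equation}

\section{The noncommutative singularities}\label{SING}

\subsection{The singularities of interest}
Let $P=\kk[u,v]$, and from now on let $\zeta\in\kk$ satisfy $\zeta^2=-1$.

\begin{defn}\label{def:types}
An algebra \emph{of the first kind} is a twist $(P^G)^\tau$, where $G\leq\GL_2(\kk)$ is finite and $\tau\in\GL_2(\kk)$ centralises $G$.

For integers $c>|d|$, let
\[C=\kk[\,x^iy^j\mid ci+dj\geq0,\ di+cj\geq0\,]\subseteq\kk[x^{\pm1},y^{\pm1}],\]
graded by $\deg x=\deg y=1$. This toric ring has automorphisms
\[\rho:(x,y)\mapsto(\zeta y,\zeta x),\qquad\sigma:(x,y)\mapsto(x,-y),\]
with $\rho^4=\sigma^2=1$ and $\sigma\rho\sigma=\rho^{-1}$. Let $C^{(j)}$ be the $\zeta^j$-eigenspace of $\rho$. An algebra \emph{of the second kind} is a subalgebra $C^{(0)}\oplus C^{(1)}\sigma$ of $C\#\langle\sigma\rangle$.
\end{defn}

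\begin{theorem}\label{thm:class}
Up to rescaling the grading, $B$ is isomorphic to an algebra of the first or the second kind.
\end{theorem}

\subsection{The proof of the structure theorem}
We can write $A=P^\alpha$, where $\alpha\in\GL_2(\kk)$ is diagonal or unipotent. Grade $\kk[\GL_2]$ by putting the matrix entries in degree one, and let $\theta$ be the automorphism $(\theta f)(g)=f(\alpha^{-1}g\alpha)$. Since $\theta$ is a coalgebra automorphism and each graded piece is a subcoalgebra, $\kk[\GL_2]^\theta$ is a bialgebra under the usual comultiplication. The usual coaction $\delta:P\to P\otimes\kk[\GL_2]$ satisfies $\delta\alpha=(\alpha\otimes\theta)\delta$, so it is an algebra map $A\to A\otimes\kk[\GL_2]^\theta$.

\begin{lemma}
There is a bialgebra map $p:\kk[\GL_2]^\theta\to H^*$ such that $H^*$ coacts on $A$ by $(1\otimes p)\delta$.
\end{lemma}

\begin{proof}
Put $(u_1,u_2)=(u,v)$, write the coaction as $u_j\mapsto\sum_iu_i\otimes a_{ij}$, and let $\mathsf a=(a_{ij})$. The relation of $A$ is $\sum\mathsf e_{ij}u_i\otimes u_j$, where $\mathsf e=J\alpha^{-T}$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. It spans a subcomodule, so $\mathsf a\mathsf e\mathsf a^T=\mathsf d\mathsf e$ for a grouplike element $\mathsf d\in H^*$.

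Let $\mathsf b=\mathsf a^{-1}$ be the matrix obtained by applying the antipode to each entry of $\mathsf a$. Then $\mathsf b\mathsf d=\mathsf e\mathsf a^T\mathsf e^{-1}$, and so $\mathsf b^T\mathsf d=\mathsf e^{-T}\mathsf a\mathsf e^T$. The antipode is an involution \cite{LR}, so applying it to $\mathsf a\mathsf b=1$ gives $\mathsf a^T\mathsf b^T=1$. Hence $\mathsf a^T\mathsf e^{-T}\mathsf a=\mathsf d\mathsf e^{-T}$. In terms of $\mathsf a'=\alpha\mathsf a\alpha^{-1}$, our two relations read
\[\mathsf aJ\mathsf a'^T=\mathsf dJ=\mathsf a^TJ\mathsf a'.\]
Comparing entries gives $a_{ij}a'_{kl}=a_{kl}a'_{ij}$ for all indices, and $\mathsf d=a_{11}a'_{22}-a_{12}a'_{21}$. The former are the defining relations of $\kk[M_2]^\theta$. We therefore get a bialgebra map $\kk[M_2]^\theta\to H^*$ sending the normal element $\det$ to the unit $\mathsf d$, and this extends to the localisation. The two coactions agree on $A_1$, and hence on $A$.
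\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $I=\bigoplus_j\ker(p|_{\kk[\GL_2]_j})$. This is a coideal and a graded two-sided ideal of $\kk[\GL_2]^\theta$. Being a right ideal, it is an ideal of $\kk[\GL_2]$. Being a left ideal, it contains $\kk[\GL_2]_1\theta(I)$, so it contains $\theta(I)$. A bi-ideal of a commutative Hopf algebra is a Hopf ideal \cite{Nichols}. Thus $I$ defines a closed subgroup $\widetilde G\leq\GL_2$, reduced as $\operatorname{char}\kk=0$, which contains the scalars and is normalised by $\alpha$. The map $p$ embeds each $\kk[\widetilde G]_j$ in $H^*$. Taking $j=0$ shows that $\widetilde G$ is finite modulo scalars.

For each $j$ there is at most one $\chi_j\in\kk[\widetilde G]_j$ with $p(\chi_j)=1$, and it is a character. We have
\[B_j=\{f\in P_j\mid gf=\chi_j(g)f\text{ for all }g\in\widetilde G\}\]
if $\chi_j$ exists, and $B_j=0$ otherwise. The integers $j$ for which $\chi_j$ exists are closed under addition and include $\pm2\operatorname{ord}(\mathsf d)$, so they form a subgroup $m\ZZ$ with $m\geq1$. Put $\chi=\chi_m$ and $\beta=\alpha^m$. The product of $f\in B_{jm}$ with $f'\in B$ is $f\beta^j(f')$.

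As $p(\chi)=1$, the element $\chi$ is central in $\kk[\widetilde G]^\theta$. Commuting it with the matrix entries gives $\chi(g)\beta^{-1}g\beta=\chi(\alpha^{-1}g\alpha)g$. Hence
\[\beta^{-1}g\beta=\epsilon(g)g\qquad(g\in\widetilde G)\]
for a character $\epsilon$, and taking determinants shows that $\epsilon^2=1$. It follows that $\theta^m\chi=\epsilon^m\chi$ and $\theta^m\epsilon=\epsilon$. Therefore
\begin{equation}\label{eq:chi}
\chi_{jm}=\chi^j\epsilon^{m\binom j2}\qquad(j\geq0).
\end{equation}
If $\epsilon^m=1$, then $B=P^G$ as a vector space, where $G$ is the finite group $\ker\chi$.

Suppose that $\epsilon=1$. Choose an $m$th root $\tau$ of $\beta$ which is a polynomial in $\beta$. Then $\tau$ centralises $G$ and $B=(P^G)^\tau$.

Suppose from now on that $\epsilon\neq1$. Then $\beta$ is conjugate to $-\beta$, so we may choose $u,v$ with $\beta$ a multiple of $\diag(1,-1)$. The matrix $\alpha$ and the elements of $\ker\epsilon$ are diagonal, and the other elements of $\widetilde G$ are antidiagonal. For antidiagonal $g\in\widetilde G$ we have $\alpha g\alpha^{-1}g^{-1}=\alpha^2/\det\alpha$, so $\alpha^2\in\widetilde G$.

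If $m$ is even, then $\beta\in\widetilde G$ acts on $B_{jm}$ by $\lambda^j$, where $\lambda=\chi(\beta)$. Multiplying $B_{jm}$ by $\lambda^{-\binom j2}$ gives an isomorphism $B\cong P^G$.

Finally, let $m$ be odd. For some $\ell\geq1$ we have $\ker\epsilon=\{\diag(s_1,s_2)\mid s_1^\ell=s_2^\ell\}$. On this group $\chi=s_1^cs_2^d$, where $c+d=m$ and $c-d$ is determined modulo $2\ell$. Since $\chi$ is invariant under conjugation by antidiagonal elements, $\ell$ divides the odd number $c-d$. We may therefore take $c-d=\ell$. Put $x=u^cv^d$ and $y=u^dv^c$. The elements of $P$ on which $\ker\epsilon$ acts by $\chi^j$ then form the space $C_j$ of Definition~\ref{def:types}.

Choose an antidiagonal $g\in\widetilde G$ with $g^2=1$. Replacing $g$ by $-g$ if necessary, we have $\chi(g)=1$. After rescaling $v$, the element $g$ swaps $u$ and $v$, and hence $x$ and $y$. Now $\rho=\zeta^jg$ on $C_j$, so \eqref{eq:chi} gives
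\[B_{jm}=\{f\in C_j\mid gf=(-1)^{\binom j2}f\}=\{f\in C_j\mid\rho f=\zeta^{j^2}f\}.\]
Since $\rho^2=(-1)^j$ on $C_j$, this says that $B=C^{(0)}\oplus C^{(1)}$ as a vector space. As $c-d$ is odd, $\beta$ acts on $C_j$ as $\lambda^j\sigma$ for some $\lambda\in\kk^\times$. The required isomorphism sends $f\in B_{jm}$ to $\lambda^{-\binom j2}f\sigma^j$.
\end{proof}

\section{A geometric resolution: the order}\label{ORDER}

\subsection{The untwisted resolution}
Write $B=(B^\circ)^\tau$. For the first kind we take $B^\circ=Z=P^G$. For the second kind we take $B^\circ=B$, $\tau=1$ and $Z=C^{\langle\rho,\sigma\rangle}$. In both cases $B^\circ$ is a finitely generated reflexive module over the central normal subring $Z$. A finitely generated graded $B^\circ$-module is MCM exactly when it has depth two over $Z$, that is, when it is reflexive over $Z$.

If $B$ is of the first kind and $P^G$ is regular, then $B$ is AS regular and its MCM modules are free. We then take $\fa=B$, so that $\sX=\rmod B$ and $n=0$, and only Theorem~\ref{main2}(2) needs proof. The proof in Section~\ref{DERIVED} applies with $N=\Gamma=B$, so we exclude this case until then.

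We call a sheaf \emph{acyclic} if all of its cohomology vanishes, including $H^0$.

\begin{proposition}\label{prop:model}
There is a normal $\mathbb Q$-factorial surface $Y$ with a projective morphism to $\Spec Z$ which is an isomorphism away from the origin, and there is a reflexive coherent $\sO_Y$-algebra $\sB$ which agrees with $B^\circ$ away from the exceptional fibre $E=E_1\cup\dots\cup E_n$. The actions of $\Gm$ and $\tau$ extend to $(Y,\sB)$, and the following hold.
\begin{enumerate}
\item The stalk of $\sB$ at a point of codimension $r$ has global dimension at most $r$, and coherent $\sB$-modules which are reflexive over $\sO_Y$ are locally projective.
\item $H^0(\sB)=B^\circ$ and $H^1(\sB)=0$.
\item $\sB\cong\sB^{\mathrm{op}}$ as $\sO_Y$-algebras.
\item Let $\coh_E\sB$ be the category of coherent $\sB$-modules supported on $E$. The simple objects of its quotient by the finite length modules are represented by acyclic modules $\sS_1,\dots,\sS_n$, where $\sS_i$ has support $E_i$ and $\Ext^1_\sB(\sS_i,\sB)=0$.
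\item $K_0(\coh_E\sB)$ has rank at most $n+1$.
\end{enumerate}
\end{proposition}

For the first kind, let $Y$ be the minimal resolution, $\sB=\sO_Y$ and $\sS_i=\sO_{E_i}(-1)$. Quotient singularities are rational, so (2) holds and $E$ is a connected union of projective lines. All points of $E$ thus have the same class, which gives (5). Finally, $\Ext^1(\sS_i,\sO_Y)=H^0(\PP^1,\sO(1+E_i^2))=0$. The rest of this section treats the second kind.

\subsection{An orbifold}
Let $X$ be the minimal toric resolution of $\Spec C$. The automorphisms $\sigma$ and $\rho^2$ belong to the torus, while $\rho$ reflects the fan in the diagonal. There are two cases.

\emph{The node case.} The diagonal passes through the interior of a cone. This cone is spanned by vectors $(i,j)$ and $(j,i)$ with $i^2-j^2=1$, so it is the positive quadrant. Thus $X$ contains $\mathbb A^2=\Spec\kk[x,y]$.

\emph{The curve case.} The vector $(1,1)$ spans a ray, with curve $F$. Its neighbours are $(j+1,j)$ and $(j,j+1)$ for some $j$, so $F^2=-(2j+1)$. By minimality $F^2\leq-3$, and so $K_X\cdot F\geq1$. The chart of this ray is an open subset of the blow-up of $\mathbb A^2$ at the origin.

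Put $a=x+y$ and $b=x-y$. Then $\rho a=\zeta a$ and $\rho b=\zeta^{-1}b$, while $\sigma$ swaps $a$ and $b$. Since $\rho^2$ acts freely on the torus, the fixed points of $\rho$ on $X$ are the origin in the node case, and the points $a/b=0,\infty$ of $F$ in the curve case.

Near these points the stack $[X/\langle\rho\rangle]$ is toric in the coordinates $a,b$. Its stacky fan \cite{BCS} has lattice $\ZZ^2+\ZZ\frac14(1,3)$ and vectors $(1,0)$ and $(0,1)$, together with $(1,1)$ in the curve case. We subdivide this fan by inserting
\[w_+=\tfrac14(1,3),\qquad w_-=\tfrac14(3,1).\]
This changes nothing away from the fixed points, so by glueing we obtain a smooth orbifold $\sY$. Its coarse space $Y'$ has a projective birational morphism $\mu:Y'\to X/\langle\rho\rangle$, and $\Gm$ and $\sigma$ act on $Y'$.

Let $F_\pm\subseteq\sY$ be the new curves, which are swapped by $\sigma$. In the curve case, let $F_0\subseteq\sY$ be the reduced curve coming from $F$. The two outer cones of the new fan have index one and the others have index two. Hence all stabilisers of $\sY$ have order at most two, and $F_\pm\cong\PP(1,2)$. From the relations
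\begin{equation}\label{eq:rays}
w_+=\tfrac34(0,1)+\tfrac14(1,0)=\tfrac23(0,1)+\tfrac13w_-=\tfrac12(0,1)+\tfrac14(1,1)
\end{equation}
we read off the intersection numbers
\begin{equation}\label{eq:numbers}
\begin{array}{llll}
F_\pm^2=-\frac32,&F_+\cdot F_-=\frac12&&\text{in the node case,}\\[2pt]
F_\pm^2=-2,&F_+\cdot F_-=0,&F_\pm\cdot F_0=\frac12&\text{in the curve case.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:nef}
The canonical divisor $K_\sY$ has non-negative degree on every complete curve in $\sY$.
\end{lemma}

\begin{proof}
Let $K$ be the canonical class of $[X/\langle\rho\rangle]$, regarded as a $\mathbb Q$-divisor on the coarse space. It is nef because $X$ is minimal. In the node case, \eqref{eq:rays} gives $K_\sY\equiv\mu^*K$. In the curve case it gives $K_\sY\equiv\mu^*K-\frac14(F_++F_-)$. Then $K_\sY\cdot F_\pm=\frac12$ and $K_\sY\cdot F_0=\frac14K_X\cdot F-\frac14\geq0$, and no other complete curve meets $F_\pm$.
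\end{proof}

Regard $w_\pm$ as monomial valuations in $a,b$. For $j\in\{0,\pm1\}$, let $\sO^{(j)}$ be the sheaf on $Y'$ of functions $f\in\kk(X)$ with $\rho f=\zeta^jf$ which have no pole along the divisors coming from $X$ and satisfy $w_\pm(f)\geq-\frac14$ along $F_\pm$. Clearly $\sigma\sO^{(j)}=\sO^{(-j)}$.

Let $\Delta$ be the strict transform in $\sY$ of the $\rho$-stable divisor $\operatorname{div}_X(a)$, and put $\sL=\sO_\sY(\Delta+F_-)$. If $\rho f=\zeta^jf$, then $w_\pm(f)\equiv\pm j/4$ modulo $\ZZ$. It follows that multiplication by $a^j$ identifies the pushforward of $\sL^j$ to $Y'$ with $\sO^{(j)}$. Taking the divisor of $a^4$ gives
\begin{equation}\label{eq:L}
\sL^4\cong\sO_\sY(F_--F_+).
\end{equation}

\begin{lemma}\label{lem:L}
Every stabiliser of $\sY$ acts faithfully on $\sL$. For $j\in\{0,\pm1\}$ we have $H^0(\sO^{(j)})=C^{(j)}$ and $H^1(\sO^{(j)})=0$.
\end{lemma}

\begin{proof}
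Away from $F_\pm$, the bundle $\sL$ is given by a faithful character of $\langle\rho\rangle$. By \eqref{eq:numbers} and \eqref{eq:L} it has degree $\pm\frac12$ on $F_\pm$, so the stabiliser of the orbifold point of $F_\pm$ also acts faithfully.

Since $H^0(X,\sO_X)=C$ and $H^1(X,\sO_X)=0$, it remains to show that $R\mu_*\sO^{(j)}$ is the $\zeta^j$-eigensheaf of $\sO_X$. We check this on each subdivided cone, for one monomial $f$ in $a,b$ at a time. If $f$ satisfies the defining inequalities at the two boundary rays, then it satisfies them at the new rays. This identifies $\mu_*\sO^{(j)}$.

By \cite[Theorem 9.1.3]{CLS}, the monomial $f$ contributes to $R^1\mu_*$ only if its inequality holds at some new ray and fails at a ray on each side of it. By symmetry we may take the new ray to be $w_+$. Then $(0,1)$ takes a value at most $-1$ on $f$, and one of $(1,0)$, $w_-$, $(1,1)$ takes a negative value. By \eqref{eq:rays} we get $w_+(f)<-\frac12$, a contradiction.
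\end{proof}

Put $\sE=\sO_\sY\oplus\sL^{-1}$.

\begin{lemma}\label{lem:curves}
Let $\sC\neq F_-$ be a reduced irreducible complete curve in $\sY$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\sC$ is $\sigma$-stable and is a $\ZZ/2$-gerbe over $\PP^1$, on which $\sL$ has degree zero;
\item[(b)] $\sC$ is $\sigma$-stable and is the quotient stack of $\PP^1$ by $z\mapsto-z$, on which $\sL$ is the sign character;
\item[(c)] $\sC=F_+\cong\PP(1,2)$, on which $\sL$ is $\sO(1)$.
\end{enumerate}
In each case there is a line bundle $\sF_\sC$ on $\sC$ such that $\sF_\sC\otimes\sE^\vee$ is acyclic and $\Ext^1_\sY(\sF_\sC,\sE)=0$.
\end{lemma}

\begin{proof}
The curves other than $F_\pm$ come from toric curves of $X$. They are $\sigma$-stable, so $\sL$ has degree zero on them by \eqref{eq:L}. The curve $F_0$ is of type (a). On any other toric curve, each of $\rho^2$ and $\sigma$ acts on a toric coordinate by $z\mapsto\pm z$. If the curve misses the fixed points of $\rho$, we obtain (a) or (b) according to the sign for $\rho^2$.

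This leaves the image of $\{xy=0\}=\{a^2=b^2\}$ in the node case, if it is complete. Its strict transform meets $F_\pm$ only at $F_+\cap F_-$. There $\sY=[\Spec\kk[\xi,\eta]/\{\pm1\}]$, where $\xi^2=a^3/b$, $\eta^2=b^3/a$ and $\xi\eta=ab$, and the strict transform is the line $\xi=\eta$. The sheaf $\sO^{(1)}$ is generated by $a$ and $b^2/a$, both of which restrict to the coordinate $a$ on the branch $a=b$. So this curve is of type (b).

Let $\sF_\sC$ be the pullback of $\sO_{\PP^1}(-1)$ in case (a), either linearisation of $\sO_{\PP^1}(-1)$ in case (b), and $\sO(-2)$ in case (c). For a line bundle $\sF$ on $\sC$, consider the cohomology of $\sF\otimes\sE^\vee=\sF\oplus(\sF\otimes\sL)$. In case (a) it is that of the unique summand which descends to $\PP^1$. In case (b) it is that of the underlying line bundle of $\sF$ on $\PP^1$. In case (c) recall that the canonical bundle is $\sO(-3)$. In each case we see that $\sF_\sC\otimes\sE^\vee$ is acyclic, and that $H^1(\sF\otimes\sE^\vee)=0$ whenever $\deg\sF\geq\deg\sF_\sC$. Adjunction and Serre duality on $\sC$ give
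\[\Ext^1_\sY(\sF_\sC,\sE)=\Hom_\sC(\sF_\sC,\sE(\sC)|_\sC)=H^1(\sC,\sF_\sC\otimes\omega_\sY\otimes\sE^\vee)^*,\]
and this vanishes by Lemma~\ref{lem:nef}.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:model} for the second kind}
Let $Y=Y'/\langle\sigma\rangle$, which is normal and $\mathbb Q$-factorial. On $Y$ define
\[\sB=\sO^{(0)}\oplus\sO^{(1)}\sigma,\qquad
\sB'=\begin{pmatrix}\sO^{(0)}&\sO^{(1)}\\ \sO^{(-1)}&\sO^{(0)}\end{pmatrix}.\]
Part (2) is Lemma~\ref{lem:L}, and (3) is given by $f+g\sigma\mapsto\sigma(f)-g\sigma$.

The algebra $\sB'$ is the pushforward of $\sE\otimes\sE^\vee$. By Lemma~\ref{lem:L}, each fibre of $\sE$ contains every character of the stabiliser, so $\coh\sY\simeq\coh\sB'$. Let $s$ be the involution of $\sB'$ which applies $\sigma$ to the entries and swaps both the rows and the columns. Its fixed ring is $\sB$, embedded by
\[f+g\sigma\longmapsto\begin{pmatrix}f&g\\ \sigma(g)&\sigma(f)\end{pmatrix}.\]
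The unit $h=\diag(1,-1)$ satisfies $s(h)=-h$, so $\sB'=\sB\oplus\sB h$ is a skew group ring $\sB\#\ZZ/2$. Thus restriction $\Res:\coh\sY\to\coh\sB$ and induction are exact and adjoint on both sides. Every $\sB$-module is a summand of the restriction of its induction, and twisting by $s$ does not change restrictions. Part (1) holds for $\sB'$ because $\sY$ is smooth, and it follows for $\sB$.

The curves $\sC$ of Lemma~\ref{lem:curves} correspond bijectively to the components $E_i$ of $E$. Put $\sS_i=\Res\sF_\sC$. Its cohomology is that of $\sF_\sC\otimes\sE^\vee$, and $\Ext^1_\sB(\sS_i,\sB)=\Ext^1_\sY(\sF_\sC,\sE)$. Both vanish.

On restrictions of sheaves on $\sC$, the algebra $\sB$ acts through its image $\sB_\sC$ in the pushforward of $(\sE\otimes\sE^\vee)|_\sC$. In case (a) the off-diagonal entries vanish, so $\sB_\sC$ is the structure sheaf of a projective line. In case (b) it has charts $\kk[z\sigma]$ and $\kk[z^{-1}\sigma]$, so it is again the structure sheaf of a projective line. In both cases $\sS_i$ has rank one over $\sB_\sC$. In case (c), $s$ swaps $F_+$ and $F_-$. So away from the orbifold point, $\sB_\sC$ is a full $2\times2$ matrix algebra over $F_+$ and $\sS_i$ has rank two. Any sheaf supported on the complete curves of $\sY$ is filtered by sheaves on the individual reduced curves. Part (4) follows.

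For (5), it is enough by (4) to show that the simple $\sB$-modules supported on $E$ have proportional classes. Each is a composition factor of the restriction of a simple sheaf on some $\sC$. In cases (a) and (b) these factors are points of a projective line, so they have equal classes. In case (c), the two simple sheaves at the orbifold point restrict to one-dimensional modules $p_0,p_1$. Every other point restricts to a simple module of class $[p_0]+[p_1]$. In the node case $s$ swaps the two simple sheaves, and in the curve case both lie on $F_0$. Either way $[p_0]=[p_1]$. As $E$ is connected, (5) follows. \qed

\section{A tilting bundle}\label{TILT}

We return to treating both kinds together. Quasicoherent sheaves on $Y$ have no cohomology above degree one. By Proposition~\ref{prop:model}(1), the local $\Ext$ sheaves between coherent $\sB$-modules have finite length in degree two and vanish in higher degrees. The local-to-global spectral sequence gives
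\begin{equation}\label{eq:hd}
\Ext^i_\sB(\sF,\mc G)=0\quad\text{for $i>2$, and for $i>1$ if $\sF$ is locally projective.}
\end{equation}

\subsection{The derived equivalence}
The intersection form on $E$ is negative definite, so there is an effective Cartier divisor $D$ with support $E$ such that $\sO_Y(-D)$ is ample. It is $\tau$-stable, because the centraliser of $G$ in $\GL_2$ is connected and so preserves each $E_i$. Write $\sF(d)=\sF\otimes\sO_Y(-dD)$, and put
\[\fa=H^0(\sB(1))\subseteq B^\circ.\]
This is a proper $\tau$-stable graded ideal of finite codimension. After replacing $D$ by a multiple, $\sO_Y(1)$ is globally generated and $H^0(\sB(d))=\fa^d$ for all $d\geq0$.

Let $U=\fa_{\leq j}$, with $j$ so large that $UB^\circ=\fa$. Define
\begin{equation}\label{eq:N}
0\to\mc N\to U\otimes\sB\to\sB(1)\to0,\qquad\sT=\sB\oplus\mc N,\qquad\Gamma^\circ=\End_\sB(\sT).
\end{equation}
The module $\sT$ is locally projective, and $\Gm$ and $\tau$ act on it. Let $e\in\Gamma^\circ$ be the projection onto $\sB$.

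\begin{proposition}\label{prop:tilt}
We have $H^1(\sT)=0$, and $\Ext^{>0}_\sB(\sT,\sF)=0$ whenever $H^1(\sF)=0$. The functor $\RHom(\sT,-)$ is an equivalence $D^b(\coh\sB)\simeq D^b(\rmod\Gamma^\circ)=\Perf\Gamma^\circ$.
\end{proposition}

\begin{proof}
The first sentence follows from \eqref{eq:N}, \eqref{eq:hd} and $H^1(\sB)=0$. The Koszul complex of finitely many homogeneous generators of $\sO_Y(1)$ gives $\Gm$-equivariant exact sequences
\begin{equation}\label{eq:koszul}
0\to\sB(d-1)\to V\otimes\sB(d)\to{\textstyle\bigwedge^2}V\otimes\sB(d+1)\to\mc Q\to0,
\end{equation}
with $V$ a finite-dimensional vector space and $\mc Q$ locally projective. As $\Ext^2(\mc Q,\sB(d-1))=0$, the module $\sB(d-1)$ is a summand, in the derived category, of the complex formed by the two middle terms. By induction $\sB(d)\in\thick\sT$ for all $d\leq1$. Every coherent module is a quotient of a finite sum of these, so $\thick\sT=D^b(\coh\sB)$ by \eqref{eq:hd}. This category is therefore equivalent to $\Perf\Gamma^\circ$.

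Let $M\in\rmod\Gamma^\circ$. Lift the first three terms of a free resolution of $M$ to a complex $\sT_2\to\sT_1\to\sT_0$ of sums of copies of $\sT$, and let $\sK$ be the kernel of its first map. The complex is exact on global sections, so $H^0(\sT_2)\to H^0(\sT_2/\sK)$ is surjective and $H^1(\sK)=0$. The third syzygy of $M$ is therefore $\Hom(\sT,\sK)=\RHom(\sT,\sK)$, which is perfect. Hence $M$ is perfect.
\end{proof}

\begin{lemma}\label{lem:null}
The algebra $\Gamma^\circ/\Gamma^\circ e\Gamma^\circ$ is finite-dimensional, and its simple modules are the $n$ modules $\Hom(\sT,\sS_i)$. Every acyclic coherent $\sB$-module is an iterated extension of the $\sS_i$.
\end{lemma}

\begin{proof}
Away from the origin $\sT$ is a projective $B^\circ$-module, so the algebra is supported at the origin and is finite-dimensional. A complex on $Y$ has zero hypercohomology exactly when its cohomology sheaves are acyclic. Proposition~\ref{prop:tilt} therefore restricts to an exact equivalence between acyclic modules and $\rmod(\Gamma^\circ/\Gamma^\circ e\Gamma^\circ)$.

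An acyclic module has no nonzero submodule of finite length. So a nonzero proper quotient of $\sS_i$ has finite length, and is not acyclic. Thus the $\sS_i$ give $n$ distinct simple modules.

The equivalence is $Z$-linear, so $K_0(\coh_E\sB)$ is free on the simple $\Gamma^\circ$-modules supported at the origin. One of these, corresponding to the $B^\circ$-module $\kk$, is not killed by $e$. By Proposition~\ref{prop:model}(5) there are no more.
\end{proof}

\subsection{Cospecial modules}

\begin{lemma}\label{lem:extend}
Let $\sF$ be a coherent left or right $\sB$-module with $H^1(\sF)=0$. Then every morphism $\sF\to\sB$ defined on $Y\smallsetminus E$ extends to $Y$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:model}(3) we need only treat right modules. The morphism extends to $\sF\to\sB(-d)$ for some $d\geq0$. Let $\mc I$ be its image in $\sB(-d)/\sB$. As a quotient of $\sF$, it has $H^1(\mc I)=0$. Since $B^\circ$ is reflexive, $H^0(\sB(-d))=B^\circ$; since also $H^1(\sB)=0$, we get $H^0(\mc I)=0$. By Lemma~\ref{lem:null} and Proposition~\ref{prop:model}(4), we have $\Ext^1(\mc I,\sB)=0$. So $\mc I$ lifts to a submodule of the torsion-free sheaf $\sB(-d)$, and $\mc I=0$.
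\end{proof}

\begin{proposition}\label{prop:special}
Let $N^\circ=H^0(\sT)=\Gamma^\circ e$. Then $\Gamma^\circ=\End_{B^\circ}(N^\circ)$, and the cospecial $B^\circ$-modules are exactly the summands of finite sums of shifts of $N^\circ$.
\end{proposition}

\begin{proof}
An endomorphism of $N^\circ$ gives an endomorphism of $\sT$ on $Y\smallsetminus E$. Since $\sT$ is a submodule of a free module with torsion-free quotient, this extends to $Y$ by Lemma~\ref{lem:extend}. The first claim follows.

Homogeneous generators of $\Hom(\sT,\sB)$ give a locally split sequence $0\to\sT\to\sB^r\to\sM\to0$ with $H^1(\sM^\vee)=\Ext^1(\sM,\sB)=0$. Here $\sM^\vee$ is the dual left $\sB$-module. Applying Lemma~\ref{lem:extend} to $\sM^\vee$ shows that sections of $\sM$ extend across $E$, so $H^0(\sM)$ is MCM. Taking global sections shows that $N^\circ$ is cospecial.

Conversely, let $0\to K\to(B^\circ)^r\to M\to0$ be a graded exact sequence with $M$ MCM, where we suppress shifts. Let $\sM$ be the $\sB$-submodule of $M\otimes_Z\kk(Y)$ generated by $M$, and let $\sK=\ker(\sB^r\to\sM)$. Then $H^1(\sM)=0$. As $M$ is reflexive, both $\sM$ and its $\sO_Y$-reflexive hull have global sections $M$. Their quotient has finite length and no sections, so $\sM$ is reflexive and hence locally projective.

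Now $H^0(\sK)=K$ and $H^1(\sK)=0$, while $\Ext^{>0}(\sK,\sT)=0$ by \eqref{eq:hd}. Thus $\RHom(\sT,\sK)$ is a graded module of finite projective dimension with no higher extensions into $\Gamma^\circ$. It is therefore projective, and multiplying by $e$ completes the proof.
\end{proof}

\section{A geometric resolution: the category}\label{CAT}

\subsection{The ring $T$}
Since $\fa$ is graded and $\tau$-stable, it is also an ideal of $B$, with the same powers. We take $T$ to be its Rees algebra. Twisting gives no equivalence between $\coh\sB$ and $\sX$, because most objects have no internal grading. We will transfer results first for bigraded modules and then for arbitrary ones.

Let $R^\circ=\bigoplus_{d\geq0}\Hom(\sT,\sT(d))$, with projective degree $d$ and the internal grading given by $\Gm$. It is finite over the finitely generated commutative algebra $\bigoplus_{d\geq0} H^0(\sO_Y(d))$, so it is noetherian. By Serre's theorem and Morita theory, $\Qgr R^\circ$ is the category of quasicoherent $\sB$-modules. Put
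\[R=(R^\circ)^\tau,\qquad\Gamma=R_0=(\Gamma^\circ)^\tau,\qquad N=\Gamma e.\]
Then $R$ is noetherian. Hence so is $eRe=T$, which is a domain because it lies in $A[t]$.

As $\sT$ is locally projective, $R^\circ eR^\circ$ contains $R^\circ_d$ for $d\gg0$. The same then holds for $R$, so $M\mapsto Me$ induces an equivalence $\qgr R\simeq\sX$. We use it to identify these categories. A $\Gm$-equivariant $\sB$-module $\sF$ is represented by a bigraded $R^\circ$-module, and we write $\sF^\tau$ for the image of the twisted module in $\Qgr R$. Thus $\sB^\tau=\sO$ and $\sT^\tau=\pi R$. Let
\[\Theta=\RHom(\sT^\tau,-),\qquad\text{so that}\qquad R\phi_*=\Theta(-)e.\]

\begin{lemma}\label{lem:serre}
We have $\Theta(\sT^\tau)=\Gamma$. Let $M$ be a finitely generated $R$-module which is graded for the projective grading. Then:
\begin{enumerate}
\item the $\Gamma$-modules $\Ext^i(\sT^\tau,\pi M)$ are finitely generated and vanish for $i\geq2$, and for $i=1$ we obtain a quotient of a finite-dimensional graded module;
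\item $\Theta(\pi M(d))=M_d$ for $d\gg0$; and
\item $\pd_\Gamma M_d\leq2$ for $d\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:twist2}, as do (1) and (2) when $M$ is a sum of shifts of $R$.

For general $M$, make $M[z^{\pm1}]$ a bigraded module by setting $(mz^i)r=(mr)z^{i+j}$ for $r$ of internal degree $j$. By \eqref{eq:twist2} we have $\Ext^i(\sT^\tau,\pi M[z^{\pm1}])=0$ for $i\geq2$. The exact sequence
\[0\to M[z^{\pm1}]\xrightarrow{z-1}M[z^{\pm1}]\to M\to0\]
gives the same vanishing for $M$. Thus $\Ext^1(\sT^\tau,-)$ is right exact, and the assertions about it follow by writing $M$ as a quotient of a free module. The assertions about $\Hom$ in (1) and (2) then follow from a free presentation.

For (3), choose generators of $M$ which are homogeneous for the projective grading. Filter $M$ by the spans of their products with elements of internal degree at most $j$. This filtration is bounded below on each $M_d$, and $\gr M$ is a finitely generated bigraded $R$-module with $(\gr M)_d=\gr(M_d)$. Write $\gr M=M'^\tau$, and let $\sF$ be the $\sB$-module associated to $M'$. For $d\gg0$ we have $M'_d=\RHom(\sT,\sF(d))$. This module has finite projective dimension, and
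\[\Ext^i_{\Gamma^\circ}(M'_d,\Gamma^\circ)=\Ext^i_\sB(\sF(d),\sT)=0\qquad(i>2).\]
So $\pd M'_d\leq2$. Twisting and \eqref{eq:filt} give $\pd M_d\leq2$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The functor $\Theta$ is an equivalence $D^b(\sX)\simeq D^b(\rmod\Gamma)=\Perf\Gamma$.
\end{theorem}

\begin{proof}
The sequences \eqref{eq:N} and \eqref{eq:koszul} remain exact after twisting, and the $\Ext^2$ class of the latter still vanishes by \eqref{eq:twist1}. As before, $\sO(-j)\in\thick\sT^\tau$ for all $j\geq0$. So if $\sK\in D^b(\sX)$ has $\Theta(\sK)=0$, then $R\phi_*\sK(j)=0$ for all $j\geq0$. Applying Lemma~\ref{lem:serre}(2) to the cohomology objects of $\sK$ shows that $\sK=0$.

Finitely generated graded $\Gamma$-modules have finite projective dimension, by Proposition~\ref{prop:tilt} and twisting. By \eqref{eq:filt}, all finitely generated modules do. Hence $\Theta$ restricts to an equivalence $\thick\sT^\tau\simeq\Perf\Gamma=D^b(\rmod\Gamma)$.

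Let $\sF\in D^b(\sX)$. By Lemma~\ref{lem:serre}(1), $\Theta(\sF)$ is perfect. The cone of the counit $\Theta(\sF)\otimes^L_\Gamma\sT^\tau\to\sF$ is killed by $\Theta$, so it is zero. Thus $\sF\in\thick\sT^\tau$.
\end{proof}

\subsection{The proof of Theorem~\ref{main1}}
(1) Let $\pi M,\pi M'\in\qgr R$. For $d\gg0$, Theorem~\ref{thm:equiv} and Lemma~\ref{lem:serre} give
\[\Ext^i(\pi M,\pi M')=\Ext^i(\pi M(d),\pi M'(d))=\Ext^i_\Gamma(M_d,M'_d)=0\qquad(i>2).\]
The fibre $\sF$ of $\sB$ at a $\Gm$-fixed point of $E$ has $\Ext^2_\sB(\sF,\sB)\neq0$, since $\sB$ has depth two and global dimension two there. By \eqref{eq:twist1}, $\Ext^2(\sF^\tau,\sO)\neq0$.

(2) Multiply the statements of Lemma~\ref{lem:serre} by $e$, and note that $N$ is finitely generated over $B$.

(3) We first claim that $\sF\in\Xe$ if and only if $\phi_*\sF\in\nil B$. Write $\sF=\pi M$ for a finitely generated graded $T$-module $M$. The powers of $\fa$ and of $B_{\geq1}$ are cofinal, and $\fa T_d=T_d\fa$ for all $d$. So if $M\fa^j=0$, then $\fa^j$ kills $\phi_*\sF=\varinjlim\Hom(T_{\geq d},M)$.

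Conversely, suppose that $\fa^j$ kills $\phi_*\sF$. The inclusions between powers of $\fa$ give a map $\sO\to\sO(-d)$ which commutes with left multiplication by $B$. Left multiplication on $\sO(-d)$ by any element of $\fa^d$ factors through this map. Hence $\fa^{j+d}$ kills $\Hom(\sO(-d),\sF)$. For $d\gg0$ this module is $M_d$ and $M_{\geq d}=M_dT$, so $\fa^{j+d}$ kills $M_{\geq d}$. This proves the claim.

By Lemma~\ref{lem:serre}(1), $R^1\phi_*$ takes values in $\nil B$. So $\phi_*$ induces an exact functor $\sX/\Xe\to\rmod B/\nil B$, which reflects isomorphisms by the claim. The unit $M\to\phi_*\phi^*M$ is an isomorphism for $M=B$. By right exactness, it is an isomorphism modulo $\nil B$ for every $M\in\rmod B$. It follows that $\phi^*$ descends to the quotient categories. The triangle identity then shows that the counit is an isomorphism modulo $\Xe$. \qed

\section{A derived comparison of resolutions}\label{DERIVED}

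We now give $B$ its original grading. The equality $\Gamma^\circ=\End_{B^\circ}(N^\circ)$ says that multiplication by $e$ is fully faithful on finitely generated graded projective modules. This property is preserved by twisting. Hence Proposition~\ref{prop:special} gives
\begin{equation}\label{eq:Gamma}
\Gamma=\End_B(N),
\end{equation}
and the indecomposable cospecial $B$-modules are the shifts of the indecomposable summands of $N$. In particular, there are finitely many up to shift. The endomorphism ring of their sum is Morita equivalent to $\Gamma$, so Theorem~\ref{thm:equiv} proves Theorem~\ref{main2}(1). We count them in Section~\ref{INT}.

\begin{proof}[Proof of Theorem~\ref{main2}\textup{(2)}]
Let $e_0\in H$ be the normalised integral. Then $e_0\Lambda e_0\cong B$, and $\Lambda e_0\cong A$ is a finitely generated $B$-module \cite[Theorem 4.4.2]{Mont}. Put
\[Q=\Hom_B(\Lambda e_0,N).\]
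We have $Qe_0=N$, so adjunction and \eqref{eq:Gamma} give $\End_\Lambda(Q)=\Gamma$. We show that $Q$ is a finitely generated projective $\Lambda$-module.

Regard $H$ as the $\Lambda$-module $\kk\otimes_A\Lambda$. As $He_0=\kk$, we have
\[\RHom_\Lambda(H,\RHom_B(\Lambda e_0,N))=\RHom_B(\kk,N).\]
Since $N$ is MCM, the terms of low degree give $\Ext^1_A(\kk,Q)=\Ext^1_\Lambda(H,Q)=0$. As $A$ is AS regular of dimension two, this means that $\Tor^A_1(Q,\kk)=0$. The graded module $Q$ embeds, as a vector space, in a finite sum of shifts of $N$. It is therefore bounded below, and so is free over $A$. Its Hilbert function grows at most linearly, so its rank is finite. Since $H$ is semisimple, $Q$ is projective over $\Lambda$.

It follows that $-\otimes^L_\Gamma Q:\Perf\Gamma\to D^b(\rmod\Lambda)$ is fully faithful. Now compose with $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}\textup{(1)} and \textup{(2)}]
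For a quantum Kleinian singularity, $B$ is AS Gorenstein of dimension two \cite{KKZ}, the module $A_B$ is MCM \cite{ckwz2}, and the natural map $\Lambda\to\End_B(A)$ is an isomorphism \cite[Theorem 0.3]{ckwz1}. Since $B$ is Gorenstein, every MCM module $M$ has $\Ext^{>0}_B(M,B)=0$ and is a syzygy of an MCM module. In particular, $A$ is cospecial. Therefore $\Lambda=\Hom_B(\Lambda e_0,A)$ is a summand of a sum of copies of $Q$. So $Q$ is a progenerator and $\Gamma$ is Morita equivalent to $\Lambda$. This proves (1).

Under $\Theta$, the functors $R\phi_*$ and $L\phi^*$ become $(-)e$ and $-\otimes^L_Be\Gamma$. The right adjoint of $(-)e$ is $\RHom_B(N,-)$, which agrees with $-\otimes_B^L\RHom_B(N,B)$ on perfect complexes. As $N$ is MCM, \eqref{eq:Gamma} gives $\RHom_B(N,B)=e\Gamma$ as bimodules. This proves (2).
\end{proof}

\section{Intersection theory}\label{INT}

For the second kind we have $\sX=\coh\sB$, and we put $L_i=\sS_i$. For the first kind, realise $\sS_i\subseteq\sO_{E_i}$ as the ideal of a $\Gm$-fixed point, and put $L_i=\sS_i^\tau$.

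\begin{lemma}\label{lem:exc}
The objects $L_1,\dots,L_n$ represent the distinct exceptional curves of $\sX$.
\end{lemma}

\begin{proof}
For the second kind this is Proposition~\ref{prop:model}(4). For the first kind, let $\fp_i$ be the homogeneous prime ideal of $E_i$ in the commutative Rees algebra of $\fa$. It is bigraded and $\tau$-stable, so it is an ideal of $T$. A power of $\fp_1\cdots\fp_n$ lies in $\fa T$ in large projective degree. Hence every object of $\Xe$ is filtered by images of shifted cyclic modules over the rings $T/\fp_i$.

Each $T/\fp_i$ is a twist of a domain, so it is a domain, and its Hilbert function is eventually linear and unbounded. Its quotient by any nonzero graded right ideal therefore has bounded Hilbert function. So $\pi(T/\fp_i)$ is simple in $\Xe/\sX_0$, and is isomorphic there to each of its shifts and to $L_i$. It follows that these are the only simple objects. They are distinct, because finitely generated modules killed by $\fp_i+\fp_j$ have bounded Hilbert function when $i\neq j$.
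\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}\textup{(3)}]
By Lemma~\ref{lem:null}, the modules $\Hom(\sT,\sS_i)$ are, up to shift, the distinct simple graded modules over $\Gamma^\circ/\Gamma^\circ e\Gamma^\circ$. Their graded isomorphism classes are fixed by $\tau$, because $\tau$ lies in a connected group acting on $Y$ and commuting with $\Gm$. By \eqref{eq:twist2}, the modules $\Theta(L_i)$ are therefore the distinct simple graded modules over $\Gamma/\Gamma e\Gamma$, up to shift. As this algebra is finite-dimensional, they are also its distinct simple modules.

By \eqref{eq:Gamma}, these simple modules correspond to the non-free indecomposable summands of $N$, up to shift. So there are $n$ such summands, and Lemma~\ref{lem:exc} matches them with the exceptional curves. Finally, $\Theta$ identifies the kernel of $R\phi_*$ with the bounded complexes whose cohomology lies in $\rmod(\Gamma/\Gamma e\Gamma)$. This triangulated category is generated by the simple modules $\Theta(L_i)$.
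\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}\textup{(3)}]
The Morita equivalence $-\otimes_\Gamma Q$ satisfies $(M\otimes_\Gamma Q)e_0=Me$. It therefore sends the $\Theta(L_i)$ to the simple graded $\Lambda$-modules killed by $e_0$. These are the duals $W_i^*$ of the nontrivial simple left $H$-modules.

Since the homological determinant is trivial, $H$ acts trivially on the relation of $A$ \cite{ckwz0}. The Koszul complex thus gives a minimal projective resolution
\[0\to A\otimes W_j\to A\otimes A_1\otimes W_j\to A\otimes W_j\to W_j\to0.\]
Hence $\Ext^r_\sX(L_i,L_j)\cong\Ext^r_{\Lambda^{\mathrm{op}}}(W_j,W_i)$ has dimension $\delta_{ij}$, $m_{ij}$, $\delta_{ij}$ for $r=0,1,2$ respectively. The formula follows.
\end{proof}

We finish with the conjecture in the last remark of \cite[Section 9]{CS}, using the notation $T_q$ and $\mathfrak l_i$ of that paper.

\begin{corollary}\label{cor:CS}
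The category $\sX_q$ has homological dimension two, and the kernel of $R\phi_*$ on $D^b(\sX_q)$ is generated by the shifted line modules $(T_q/\mathfrak l_i)(-1)$ for $1\leq i\leq n$.
\end{corollary}

\begin{proof}
Write $\kk_q[u,v]=P^\tau$ with $\tau$ diagonal, so that $B=(P^G)^\tau$. By \cite[Section 5]{CS}, we have $T_q\cong\bigoplus_{d\geq0} I^dt^d$, where $I\subseteq\kk_q[u,v]$ is the $B$-bimodule generated by the monomials
\[u^{\binom{n-i+1}2}v^{\binom{i+1}2}\qquad(0\leq i\leq n).\]
Thus $T_q$ is the twist of $T_1$ by $\tau$, and $\Proj T_1$ is the minimal resolution $Y$. The square $I^2$ lies in $B$ and contains powers of $u$ and of $v$. For large $k$ we may therefore take $\sO_Y(-D)=I^{2k}\sO_Y$ and $\fa=I^{2k}$ in Section~\ref{TILT}. Then $T$ is a Veronese subring of $T_q$. As $T_q$ is generated in degrees zero and one, we get an equivalence $\sX_q\simeq\sX$ compatible with $\phi_*$.

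Finally, $T_1/\mathfrak l_i$ is a polynomial ring in two variables of degree one, so $(T_1/\mathfrak l_i)(-1)$ represents $\sO_{E_i}(-1)$. Hence $(T_q/\mathfrak l_i)(-1)$ corresponds to $L_i$, and Theorems~\ref{main1}(1) and~\ref{main2}(3) apply.
\end{proof}

\begin{thebibliography}{CKWZ19}

\bibitem[AZ94]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994).

\bibitem[BNY16]{BNY} J. Bichon, S. Neshveyev and M. Yamashita, \emph{Graded twisting of categories and quantum groups by group actions}, arXiv:1506.09194; \emph{Graded twisting of comodule algebras and module categories}, arXiv:1604.02078.

\bibitem[BCS05]{BCS} L. Borisov, L. Chen and G. Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem[Cha07]{Chan} D. Chan, \emph{McKay correspondence for canonical orders}, arXiv:0707.3481.

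\bibitem[CKWZ16]{ckwz0} K. Chan, E. Kirkman, C. Walton and J. J. Zhang, \emph{Quantum binary polyhedral groups and their actions on quantum planes}, J. Reine Angew. Math. \textbf{719} (2016).

\bibitem[CKWZ18]{ckwz1} K. Chan, E. Kirkman, C. Walton and J. J. Zhang, \emph{McKay correspondence for semisimple Hopf actions on regular graded algebras, I}, J. Algebra \textbf{508} (2018).

\bibitem[CKWZ19]{ckwz2} K. Chan, E. Kirkman, C. Walton and J. J. Zhang, \emph{McKay correspondence for semisimple Hopf actions on regular graded algebras, II}, J. Noncommut. Geom. \textbf{13} (2019).

\bibitem[CLS11]{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[Cra20]{Crawford} S. Crawford, \emph{Actions of small groups on two-dimensional Artin--Schelter regular algebras}, J. Algebra \textbf{560} (2020).

\bibitem[CS25]{CS} S. Crawford and S. J. Sierra, \emph{Resolutions of type $\mathbb A$ quantum surface singularities}, arXiv:2510.07137.

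\bibitem[Ish02]{Ishii} A. Ishii, \emph{On the McKay correspondence for a finite small subgroup of $\GL(2,\mathbb C)$}, J. Reine Angew. Math. \textbf{549} (2002).

\bibitem[IU15]{IU} A. Ishii and K. Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. \textbf{67} (2015).

\bibitem[IW10]{IW} O. Iyama and M. Wemyss, \emph{The classification of special Cohen--Macaulay modules}, Math. Z. \textbf{265} (2010).

\bibitem[KV00]{KV} M. Kapranov and E. Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. \textbf{316} (2000).

\bibitem[KKZ09]{KKZ} E. Kirkman, J. Kuzmanovich and J. J. Zhang, \emph{Gorenstein subrings of invariants under Hopf algebra actions}, J. Algebra \textbf{322} (2009).

\bibitem[LR88]{LR} R. Larson and D. Radford, \emph{Semisimple cosemisimple Hopf algebras}, Amer. J. Math. \textbf{110} (1988); \emph{Finite-dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988).

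\bibitem[McK80]{McKay} J. McKay, \emph{Graphs, singularities, and finite groups}, Proc. Sympos. Pure Math. \textbf{37} (1980).

\bibitem[Mon93]{Mont} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. in Math. \textbf{82}, 1993.

\bibitem[Nic78]{Nichols} W. Nichols, \emph{Quotients of Hopf algebras}, Comm. Algebra \textbf{6} (1978).

\bibitem[VdB04]{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004).

\bibitem[WW15]{WW} C. Walton and X. Wang, \emph{On quantum groups associated to non-Noetherian regular algebras of dimension 2}, arXiv:1503.09185.

\bibitem[Wem11]{Wemyss} M. Wemyss, \emph{The $\GL(2,\mathbb C)$ McKay correspondence}, Math. Ann. \textbf{350} (2011).

\bibitem[Wun88]{Wunram} J. Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988).

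\bibitem[Zha96]{Zhang} J. J. Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. \textbf{72} (1996).

\end{thebibliography}
\end{document}
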